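\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\YN}{\mathcal{Y}^{\mathrm{N}}}

\title{Public Communication with Externalities:\\ A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the equilibrium theorem of Lukyanov, Shamruk, Su and Wakrim (2022), in which a benevolent sender withholds an interval of signals from receivers whose actions carry an externality. The sender's incentive is read off the sign of one integral. Equilibrium then reduces to one equation with an increasing left side and a decreasing right side. The original theorem requires the probability that the sender is informed to be small. The argument given here covers every probability in $(0,1)$ and also proves uniqueness.
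\end{abstract}

\section{Introduction}

A rating agency that learns something mildly unfavorable about a borrower may prefer to say nothing. So may a manager with a disappointing forecast, or a health authority with an ambiguous study. Each may have the audience's interests at heart and still keep quiet, because members of the audience ignore the effect of their reactions on one another. The audience understands this, and draws its own conclusions from silence.

\citet{LSSW2022}, henceforth LSSW, model this situation. A Sender, who is informed with probability $p$, can publish or withhold a verifiable signal. Each of a continuum of privately informed receivers then chooses between a safe and a risky action, and the risky action carries an externality $r\neq0$. The main theorem of LSSW (their Theorem~3.4) says that, for $p$ below some $\overline p\in(0,1)$, there is an equilibrium in which the Sender withholds a non-degenerate interval of signals, and that three indifference conditions characterize it.\footnote{Numbers of results and appendices refer to the accepted manuscript, arXiv:2509.08850.}

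This paper proves that theorem by a more direct route. We index each receiver by the loss $V$ that she would expect from the risky action if she knew the Sender's signal. After disclosure, the receivers who act are those with $V\le0$. After silence they are those with $V\le u$, for a number $u$ that depends on the signal withheld. The Sender therefore only has to add up $r-V$ over the receivers between $0$ and $u$.

Take $r>0$. The sign of this sum is evident when $u\le r$, and for $u>r$ one differentiation shows that it changes exactly once. So the Sender conceals precisely when $u$ lies in an interval $[0,D]$ (Lemma~\ref{lem:interval}). The same differentiation shows that $D$ falls as the receivers' threshold after silence rises. The marginal receiver's indifference condition then equates an increasing function of that threshold with a decreasing one. This gives existence and uniqueness at once, for every $p\in(0,1)$ (Theorem~\ref{thm:main}).

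The complete proof occupies Appendices~\ref{app:cont}--\ref{app:main}. It uses normal updating and elementary calculus, and no result of LSSW.

\subsection{Related Literature}

The only earlier proof of the theorem that we know of is that of LSSW. They evaluate the Sender's payoff in closed form, using the mean of a truncated normal variable. They obtain the interval from a list of properties of the payoff difference, among them that it has three local extrema. They track the endpoints through an auxiliary ratio of density and distribution-function differences.\footnote{The count of extrema and the monotonicity of this ratio are stated in their Appendix~A.3 without derivation. The ratio, called $\zeta(x,y)$ there, is said to decrease in $y$, but it increases: it is a negative multiple of the mean of a centered normal variable conditioned on an interval both of whose endpoints fall with $y$. Nothing below depends on it.} Finally, they solve the equilibrium equation at $p=0$ and extend the conclusion to small $p$ by continuity. Our proof needs neither the closed form, nor the count of extrema, nor the ratio, nor the perturbation. LSSW call the equilibrium unique in their discussion, but their theorem and its proof do not address uniqueness.

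We keep two of their ideas. One is to write the Sender's payoff as an integral of posterior means over the receivers who act, which is an intermediate line in their Appendix~A.2. The other is to reduce the equilibrium conditions to one equation in the threshold used after silence.

The model belongs to the literature on verifiable disclosure begun by \citet{Grossman1981} and \citet{Milgrom1981}. The possibly uninformed sender is due to \citet{Dye1985} and \citet{JungKwon1988}. Our last step is patterned on the monotone threshold equation of Jung and Kwon. \citet{CheKartik2009} obtain a bounded non-disclosure interval as a fixed point in a normal model with one decision maker and quadratic payoffs, where the interval's length is explicit. \citet{HMS2018} study intervals of disclosure and non-disclosure for a range of preferences, and \citet{BMS2021} study disclosure to privately informed traders.

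Our one analytic device is that $we^{\lambda w}$ increases in $\lambda$ whatever the sign of $w\ne0$. We apply it once to the receivers and once to the Sender. It is the exponential-family form of the classical monotone likelihood ratio argument \citep{KarlinRubin1956,Milgrom1981}, and we claim no novelty for it.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:comm} states the results. Section~\ref{sec:ext} treats a biased Sender and a variant of the updating rule. Section~\ref{sec:concl} concludes. Proofs are collected in the Appendix.

\section{The Model}\label{sec:model}

\subsection{Environment}

There is a Sender (he) and a unit mass of receivers (she), $i\in[0,1]$. The state $\theta$, the receivers' private signals $x_i$ and the Sender's signal $y$ satisfy
\[
\theta\sim N(\mu,\gamma^{-1}),\qquad x_i\mid\theta\sim N(\theta,\beta^{-1}),\qquad y\mid\theta\sim N(\theta,\alpha^{-1}),
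\]
where $\alpha,\beta,\gamma>0$ and the signals are independent given $\theta$. With probability $p\in(0,1)$, independently of all these variables, the Sender observes $y$. If he does, he chooses between the public messages $m=y$ and $m=\varnothing$. If he does not, he must send $m=\varnothing$. The set of signals that he withholds is the \emph{non-disclosure region} $\YN$.

Having seen $(x_i,m)$, receiver $i$ chooses $a_i\in\{0,1\}$ and earns $rA+a_i\theta$, where $A=\int_0^1a_j\,dj$. The Sender earns the aggregate payoff $(r+\theta)A$. We assume $r\neq0$, as LSSW do in the lemma on which their theorem rests.\footnote{If $r=0$, the integral \eqref{eq:gain} below is positive for all $u\neq0$, so there is no non-degenerate interval to be found.}

Put $h=\alpha+\beta+\gamma$. A receiver's posterior means, without and with knowledge of $y$, are
\begin{equation}\label{eq:means}
\bar\theta(x)=\frac{\beta x+\gamma\mu}{\beta+\gamma},\qquad
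\bar\theta(x,y)=\frac{\alpha y+\beta x+\gamma\mu}{h}=\frac{\beta}{h}\bigl(x-\hat x(y)\bigr),
\qquad\text{where }\hat x(y)=-\frac{\alpha y+\gamma\mu}{\beta}.
\end{equation}
We call
\[
V=-\E[\theta\mid x_i,y]=-\bar\theta(x_i,y)
\]
receiver $i$'s \emph{expected loss}. It is normal given either signal. The laws of iterated expectations and of total variance give
\begin{align}
V\mid y&\sim N\bigl(\sigma^2h\,\hat x(y),\ \sigma^2\bigr),
&\sigma^2&=\frac1{\alpha+\gamma}-\frac1h=\frac{\beta}{h(\alpha+\gamma)},\label{eq:Vy}\\
V\mid x_i&\sim N\bigl(-\bar\theta(x_i),\ \tau^2\bigr),
&\tau^2&=\frac1{\beta+\gamma}-\frac1h.\label{eq:Vx}
\end{align}
The mean in \eqref{eq:Vy} is $-\E[\theta\mid y]=-(\alpha y+\gamma\mu)/(\alpha+\gamma)$, written in the form that we shall use.

\subsection{Equilibrium Definition}

No receiver can affect $A$, so the risky action is optimal for receiver $i$ exactly when $\E[\theta\mid x_i,m]\ge0$. If the receivers take it whenever $x_i\ge t$, then $A=\Pr(x_i\ge t\mid\theta)$, and a Sender with signal $y$ expects
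\begin{equation}\label{eq:Pi}
\Pi(t,y)=\E\bigl[(r+\theta)\1_{\{x_i\ge t\}}\bigm| y\bigr].
\end{equation}

\begin{definition}\label{def:eq}
An \emph{equilibrium} consists of thresholds $\hat x(m)$, $m\in\R\cup\{\varnothing\}$, and a Borel set $\YN\subseteq\R$ such that:
\begin{enumerate}
\item A disclosed signal is taken at face value, on or off the equilibrium path. After silence, beliefs follow Bayes' rule:
\begin{equation}\label{eq:bayes}
f(\theta\mid x_i,\varnothing)\ \propto\ \bigl(1-p+p\Pr(y\in\YN\mid\theta)\bigr)f(\theta\mid x_i).
\end{equation}
\item After each message $m$, the rule $a_i=\1_{\{x_i\ge\hat x(m)\}}$ is optimal for the receivers.
\item For every $y\in\R$, we have $y\in\YN$ if and only if $\Pi(\hat x(\varnothing),y)\ge\Pi(\hat x(y),y)$.
\end{enumerate}
\end{definition}

This is the perfect Bayesian equilibrium of LSSW, with their tie-breaking rule. Their displayed formula for the posterior after silence differs from \eqref{eq:bayes}. Section~\ref{sec:mixture} proves the theorem under that formula too.

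\section{Public Communication}\label{sec:comm}

We find the receivers' best reply to an arbitrary region, then the Sender's best reply to an arbitrary threshold, and then combine the two.

\subsection{The Continuation Game}

\begin{proposition}\label{prop:cont}
Fix any $\YN$. For each message $m$ there is a unique number $\hat x(m)$ such that $\E[\theta\mid x_i,m]$ has the sign of $x_i-\hat x(m)$. After disclosure it is the number $\hat x(y)$ in \eqref{eq:means}. After silence it is the unique solution $t$ of
\begin{equation}\label{eq:rec}
(1-p)\,\bar\theta(t)=p\,\E\bigl[V\1_{\{y\in\YN\}}\bigm| x_i=t\bigr].
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:cont}.
\end{proof}

Thus nothing is lost by restricting the receivers to threshold strategies. In \eqref{eq:rec}, the marginal receiver weighs her gain if the Sender is uninformed against her loss if he is hiding something.

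\subsection{The Non-Disclosure Region}

Suppose that the receivers use the threshold $t$ after silence. We label the Sender's signal $y$ by
\begin{equation}\label{eq:u}
u=-\bar\theta(t,y)=\frac{\beta}{h}\bigl(\hat x(y)-t\bigr),
\end{equation}
the expected loss of the receiver whose signal is exactly $t$. For fixed $t$, the map $y\mapsto u$ is a decreasing affine bijection of $\R$.

\begin{lemma}\label{lem:interval}
Let $r>0$. There is a continuously differentiable function $D:\R\to(r,\infty)$, with $D'<0$, such that the gain from disclosure, $\Pi(\hat x(y),y)-\Pi(t,y)$, is negative if $0<u<D(t)$, zero if $u\in\{0,D(t)\}$, and positive otherwise.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:interval}.
\end{proof}

The Sender wants a receiver to act when $V<r$. If $u<0$, silence deters receivers whom he wants to act, so he discloses. If $0<u\le r$, silence attracts only receivers whom he wants to act, so he conceals. Beyond $r$ it also attracts receivers who lose more than they contribute, and at $u=D(t)$ the two groups balance.

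\subsection{Equilibrium Characterization}

\begin{theorem}\label{thm:main}
For every $r\ne0$ and every $p\in(0,1)$, the game has exactly one equilibrium. It is characterized by the unique triple $(\hat x(\varnothing),y_1,y_2)$ with $y_1\ne y_2$ that satisfies
\begin{align}
0&=\E\bigl[\theta\bigm| x_i=\hat x(\varnothing),\ \text{the Sender is uninformed or }y\in\YN\bigr],\label{eq:c1}\\
\hat x(\varnothing)&=\hat x(y_2),\label{eq:c2}\\
\Pi(\hat x(\varnothing),y_1)&=\Pi(\hat x(y_1),y_1),\label{eq:c3}
\end{align}
where $\YN$ is the closed interval with endpoints $y_1$ and $y_2$. The difference $y_2-y_1$ has the sign of~$r$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Theorem~3.4 of LSSW follows, with any $\overline p\in(0,1)$.

The proof consists in substituting the Sender's best reply into \eqref{eq:rec}. For $r>0$, with $\varphi$ denoting the density of $N(0,\tau^2)$, the result is
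\begin{equation}\label{eq:key}
(1-p)\,\bar\theta(t)=p\int_0^{D(t)}v\,\varphi\bigl(v+\bar\theta(t)\bigr)\,dv.
\end{equation}
The right side is positive, so only thresholds with $\bar\theta(t)>0$ are candidates. Among these, a higher threshold raises the left side. It lowers the right side, because the Sender hides less and because the marginal receiver finds each hidden loss less likely. The size of $p$ plays no part.

\section{Extensions}\label{sec:ext}

The proof of Theorem~\ref{thm:main} does not use this section.

\subsection{The Sender's Bias}

LSSW also consider a Sender who earns an additional $bA$. This replaces $r$ by $r+b$ in \eqref{eq:Pi} and leaves the receivers' problem unchanged. Theorem~\ref{thm:main} therefore applies whenever $r+b\ne0$. The next result extends their Proposition~4.1, which concerns the threshold, to all $p$.

\begin{proposition}\label{prop:bias}
Let $r+b>0$ and $p\in(0,1)$. The equilibrium threshold $\hat x(\varnothing)$ and the length $y_2-y_1$ of the non-disclosure region both have strictly positive derivatives in $b$.
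\end{proposition}

\begin{proof}
See Appendix~\ref{app:bias}.
\end{proof}

A bias that partly offsets the externality thus shortens the interval of concealed signals.

\subsection{Updating with Fixed Weights}\label{sec:mixture}

The posterior after silence displayed in Definition~2.2 of LSSW is the mixture
\begin{equation}\label{eq:mixture}
(1-p)\,f(\theta\mid x_i)+p\,f(\theta\mid x_i,\,y\in\YN).
\end{equation}
Bayes' rule instead gives these two densities weights proportional to $1-p$ and $p\Pr(y\in\YN\mid x_i)$. We have followed Bayes' rule because their theorem is stated in terms of the conditional expectation \eqref{eq:c1}. The conclusion holds on either reading.

\begin{proposition}\label{prop:mixture}
Theorem~\ref{thm:main} remains true if beliefs after silence, and the expectation in \eqref{eq:c1}, are given by \eqref{eq:mixture}.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mixture}.
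\end{proof}

\section{Conclusion}\label{sec:concl}

When signals are measured by the expected loss of the marginal receiver, the Sender's incentive is the sign of one integral, and equilibrium is the crossing of two monotone curves. This proves the theorem of LSSW without a restriction on the probability that the Sender is informed. It also shows that the equilibrium is unique, so comparative statics in this model require no equilibrium selection.

\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:cont}}\label{app:cont}

For $m=y$ the claim is \eqref{eq:means}. For $m=\varnothing$ and $x_i=x$, the posterior \eqref{eq:bayes} is proportional to $e^{\beta x\theta}w(\theta)$, where $w$ is positive, has Gaussian tails, and does not depend on $x$. The posterior mean therefore has the sign of
\[
\int_\R\theta\,e^{\beta x\theta}\,w(\theta)\,d\theta .
\]
The integrand is strictly increasing in $x$ for every $\theta\ne0$. So the integral is strictly increasing, and by monotone convergence it is continuous and runs from $-\infty$ to $+\infty$. Its unique zero is the threshold. Finally,
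\[
\Pr(m=\varnothing\mid x_i=t)\,\E[\theta\mid x_i=t,\,m=\varnothing]
=(1-p)\,\bar\theta(t)+p\,\E\bigl[\theta\1_{\{y\in\YN\}}\bigm| x_i=t\bigr].
\]
Conditioning on $y$ replaces $\theta$ by $-V$ in the last term, which gives \eqref{eq:rec}.\qed

\subsection{Proof of Lemma~\ref{lem:interval}}\label{app:interval}

Given $y$, the event $x_i\ge t$ is $V\le u$, and the event $x_i\ge\hat x(y)$ is $V\le0$. Conditioning on $x_i$ replaces $\theta$ by $-V$ in \eqref{eq:Pi}. Hence
\begin{equation}\label{eq:gain}
\Pi(\hat x(y),y)-\Pi(t,y)=\int_0^u(v-r)\,g(v\mid y)\,dv,
\end{equation}
where $g(\cdot\mid y)$ is the density of $V$ given $y$, and $\int_0^u=-\int_u^0$ if $u<0$. By \eqref{eq:Vy}, this density is proportional in $v$ to
\[
k(v)=e^{\lambda(v-r)-v^2/(2\sigma^2)},\qquad\text{where }\lambda=h\,\hat x(y)=ht+\frac{h^2}{\beta}\,u
\]
by \eqref{eq:u}. So \eqref{eq:gain} has the sign of the smooth function
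\[
G(u,t)=\int_0^u(v-r)\,k(v)\,dv .
\]

By inspection, $G>0$ for $u<0$, $G=0$ for $u=0$, and $G<0$ for $0<u\le r$. For $u\ge r$, put $J=\int_0^u(v-r)^2k(v)\,dv>0$. Then
\[
G_u=(u-r)\,k(u)+\frac{h^2}{\beta}\,J>0,\qquad G_t=hJ>0 .
\]
As $u\to\infty$ we have $\lambda\to\infty$, so the part of the integral $G$ over $[0,r]$ tends to $0$ and the part over $[r,u]$ tends to $+\infty$. Thus $G(\cdot,t)$ has exactly one zero $D(t)$ in $(r,\infty)$, and it passes there from negative to positive. By the implicit function theorem, $D$ is continuously differentiable and $D'=-G_t/G_u<0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $r>0$ and write $t=\hat x(\varnothing)$. Condition \eqref{eq:c2} says that $u=0$ at $y_2$. Given this and $y_1\ne y_2$, Lemma~\ref{lem:interval} shows that \eqref{eq:c3} says that $u=D(t)$ at $y_1$. For each $t$ these conditions determine exactly one pair, with $y_2-y_1=hD(t)/\alpha>0$. By the same lemma, the Sender's best reply to $t$ is
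\begin{equation}\label{eq:region}
\YN=\{y:\ 0\le-\bar\theta(t,y)\le D(t)\}=[y_1,y_2].
\end{equation}
By Proposition~\ref{prop:cont}, $t$ is the receivers' best reply to this region if and only if \eqref{eq:c1} holds, that is, if and only if \eqref{eq:rec} holds. Given $x_i=t$, the event $y\in\YN$ is $0\le V\le D(t)$, so \eqref{eq:Vx} turns \eqref{eq:rec} into \eqref{eq:key}. Hence both the equilibria and the triples in the theorem correspond one-to-one to the solutions $t$ of \eqref{eq:key}.

The right side of \eqref{eq:key} is positive, so any solution lies in the half-line where $\bar\theta(t)\ge0$. On this half-line the left side increases continuously and strictly from $0$ to $\infty$. The right side is continuous and decreasing there, because $D$ decreases and $\varphi$ decreases on $[0,\infty)$. There is therefore exactly one solution.

For $r<0$, change the signs of $\theta$, $x_i$, $y$, $\mu$ and $r$, and exchange the two actions. This gives the same model with externality $-r>0$. Posterior means change sign, and the Sender's payoff in the new model is
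\[
\widetilde\Pi(-t,-y)=-\E\bigl[(r+\theta)\1_{\{x_i\le t\}}\bigm| y\bigr]=\Pi(t,y)-\E[r+\theta\mid y].
\]
The last term does not depend on $t$. So $(t,y_1,y_2)\mapsto(-t,-y_1,-y_2)$ preserves both the equilibrium conditions and \eqref{eq:c1}--\eqref{eq:c3}, and the result follows from the case $r>0$.\qed

\subsection{Proof of Proposition~\ref{prop:bias}}\label{app:bias}

Write $r$ for $r+b$, and regard $G$ and $D$ as functions of $r$ as well. Where $u=D$ we have $G=0$, so
\[
G_r=-\int_0^Dk(v)\,dv-\lambda G<0\qquad\text{and}\qquad D_r=-G_r/G_u>0 .
\]
Write \eqref{eq:key} as $H(t,D(t,r))=0$, where
\[
H(t,d)=(1-p)\,\bar\theta(t)-p\int_0^dv\,\varphi\bigl(v+\bar\theta(t)\bigr)\,dv .
\]
At the solution $\bar\theta(t)>0$, so $H_t>0>H_d$. Since $D_t<0$, the implicit function theorem gives
\[
\frac{dt}{dr}=\frac{-H_dD_r}{H_t+H_dD_t}>0,\qquad
\frac{d}{dr}D\bigl(t(r),r\bigr)=-\frac{H_t}{H_d}\,\frac{dt}{dr}>0 .
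\]
Finally, $y_2-y_1=hD/\alpha$.\qed

\subsection{Proof of Proposition~\ref{prop:mixture}}\label{app:mixture}

The reflection in Appendix~\ref{app:main} also preserves \eqref{eq:mixture}, so let $r>0$. Lemma~\ref{lem:interval} does not involve beliefs after silence. The Sender's best reply to $t$ is therefore still the non-degenerate interval \eqref{eq:region}, and \eqref{eq:c2}--\eqref{eq:c3} still determine its endpoints.

For a fixed region, each of the two densities in \eqref{eq:mixture} is proportional to $e^{\beta x_i\theta}$ times a function of $\theta$ alone. The derivative of its mean in $x_i$ is thus $\beta$ times its variance. So the mean of the mixture is strictly increasing in $x_i$, and $t$ is the receivers' best reply if and only if this mean vanishes at $x_i=t$. By \eqref{eq:Vx}, that condition reads
\[
(1-p)\,\bar\theta(t)=p\,M\bigl(\bar\theta(t),D(t)\bigr),
\]
where $M(c,d)>0$ is the mean of $N(-c,\tau^2)$ conditioned on $[0,d]$. The function $M$ increases in $d$. It decreases in $c$, since $M_c$ is $-\tau^{-2}$ times the conditional variance. The right side is therefore continuous and decreasing in $t$, while the left side increases strictly from $-\infty$ to $+\infty$. Again there is exactly one solution.\qed

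\end{document}
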